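\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Weyl groupoids of arbitrary rank and linear inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show how to decide whether a Cartan scheme of arbitrary rank admits a root
system, and whether this root system is finite or affine. The test consists of
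conditions on the residues of rank two and one system of linear inequalities.
For irreducible affine root systems of rank at least three we prove that the
imaginary root is rational, that there are only finitely many parallel classes
of hyperplanes, and that all Cartan entries are at least $-6$. This bound is
sharp.
\end{abstract}

\maketitle

\section{Introduction}

Weyl groupoids were introduced as symmetries of Nichols algebras \cite{Hec06},
\cite{HS20}. They are generated by the reflections of a family of generalized
Cartan matrices, called a Cartan scheme \cite{HY08}, \cite{CH09a}. A single
Cartan matrix always has a root system, and Vinberg's criterion
\cite[Thm.\,4.3]{Kac90} tells by linear inequalities whether it is finite or
affine. A Cartan scheme need not have a root system, and if it has one, its
type cannot be read off from the types of the individual matrices.

Cuntz and Heckenberger \cite[Thm.\,6.19]{CH09b} gave an algorithm which decides
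whether a Cartan scheme of rank two admits a finite root system. They deduced
sharp bounds for the Cartan entries and asked for a method in higher rank. Rank
two is now described by frieze patterns, both for finite \cite{CH11} and for
infinite root systems \cite{BPT16}, \cite{CHJ26}. In higher rank, finiteness
can be decided from the computer-assisted classification \cite{CH12},
\cite{CH15}. Less is known about affine root systems, those whose Tits cone
\cite{CMW19} is a half-space. The classification and the bound obtained by
Cuntz in \cite{Cun14} and \cite{Cun26} concern periodic arrangements of rank
three with a vertex through which a line of every direction passes.

Our main result, Thm.~\ref{th:main}, extends the decision of \cite{CH09b} to all
ranks and to infinite root systems. The existence of a root system is a
condition on the residues of rank two. Its type is determined by the
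expressions
\[
 \lambda^a_i+\lambda^{\rho_i(a)}_i+\sum_{j\ne i}c^a_{ij}\lambda^a_j
\]
in positive unknowns $\lambda^a_i$, see Def.~\ref{de:weight}. The root system is
finite if they can all be made positive, and affine if they can all be made
zero. For finitely many objects this is a test in polynomial time. It uses no
classification and no computer calculation.

Most of the work goes into the affine case. Thm.~\ref{th:bounds} states that for
an irreducible affine root system of rank $r\ge3$ all proper residues are
finite and all Cartan entries are at least $-6$. Moreover, the imaginary root is
rational, and its coordinates and the number of parallel classes of hyperplanes
are bounded in terms of $r$. We assume neither periodicity, nor a special
vertex, nor finiteness of the set of objects. The value $-6$ is attained.

The reduction in Sect.~\ref{sec:res} adapts the argument of Tits for Coxeter
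groups \cite[\S5.4]{Hum90}; compare the axioms in terms of reduced sequences in
\cite[\S9.2]{HS20}. Sect.~\ref{sec:weights} is modelled on Vinberg's criterion;
for root groupoids of Lie superalgebras a trichotomy is given in \cite{GHS}. The
polygons and the convexity lemma in Sect.~\ref{sec:three}, and the use of
congruences between roots, come from \cite{CH12} and \cite{Cun21}, where the
bound $-7$ is proved for finite root systems. That proof starts from an
extremal Cartan entry, which need not exist in an infinite root system, and it
does not have to deal with parallel lines.

We do not obtain a list of the affine root systems; there are uncountably many
in each rank $r\ge3$, see Ex.~\ref{ex:many}. We also leave open the optimal
bound for the number of roots in their residues of rank two.

\section{Cartan schemes, root systems, and their Tits cones}
\label{sec:CS}

We use the terminology of \cite{CH09a} and \cite{CH09b}. Let $I$ be a set with
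$r\ge1$ elements, and let $M=\ZZ^I$ with standard basis $(\al_i)_{i\in I}$.

\begin{defin}
A \textit{Cartan scheme} $\cC$ of rank $r$ consists of a non-empty set $A$ of
objects, maps $\rho_i:A\to A$ with $\rho_i^2=\id$ for $i\in I$, and generalized
Cartan matrices $C^a=(c^a_{ij})_{i,j\in I}$ for $a\in A$, such that $C^a$ and
$C^{\rho_i(a)}$ have the same $i$-th row. The automorphism
$\s^a_i:\al_j\mapsto\al_j-c^a_{ij}\al_i$ of $M$ is regarded as a morphism from
$a$ to $\rho_i(a)$. These morphisms generate the \textit{Weyl groupoid}, and
$\cC$ is \textit{connected} if this groupoid is.

A \textit{root system} of type $\cC$ is a family of subsets $R^a\subset M$ such
that the following hold for all $a\in A$ and $i\in I$.
\begin{itemize}
\item[(R1)] $R^a=R^a_+\cup-R^a_+$, where $R^a_+=R^a\cap\NN_0^I$.
\item[(R2)] $R^a\cap\ZZ\al_i=\{\pm\al_i\}$.
\item[(R3)] $\s^a_i(R^a)=R^{\rho_i(a)}$.
\item[(R4)] If $j\ne i$ and $m^a_{i,j}=|R^a\cap(\NN_0\al_i+\NN_0\al_j)|$ is
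finite, then $(\rho_i\rho_j)^{m^a_{i,j}}(a)=a$.
\end{itemize}
\end{defin}

The \textit{real roots} at $a$ are the vectors $w(\al_i)$, where $w$ is a
morphism with target $a$. If $\cC$ admits a root system, then the real roots form
one \cite[Prop.\,2.9]{CH09a}, and \textit{the} root system of $\cC$ will always
mean this one. For connected $\cC$ it is finite if and only if any other root
system of type $\cC$ is, and then $A$ is finite \cite[Lemma\,2.11]{CH09a}. If one
matrix $C^a$ is decomposable, then all of them decompose in the same way, and so
does the root system \cite[Prop.\,4.6]{CH09a}. Otherwise the root system is
called \textit{irreducible}.

For $J\subset I$, the \textit{$J$-residue} of $a$ is the Cartan scheme formed by
the orbit of $a$ under the $\rho_j$ with $j\in J$, together with the
$J\times J$ submatrices. Residues inherit the existence of a root system. We
call a residue \textit{finite} if its root system is finite.

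Let $N=\Hom(M,\ZZ)$ and $V=N\otimes\RR$. We view $M\otimes\RR$ as the space of
linear forms on $V$. A cone is \textit{unimodular} if it is spanned by a basis
of $N$. The following is the correspondence of Cuntz, M\"uhlherr, and Weigel.

\begin{theor}\cite[Thm.\,1.1]{CMW19}\label{th:Tits}
(1) Let $\cC$ be a connected Cartan scheme admitting a root system. Fix
$a\in A$ and let $R=R^a$. There is an open convex cone $T\subset V$ such that
the hyperplanes $\al^\perp$, $\al\in R$, meet $T$, are locally finite in $T$, and
cut $T$ into the cones
\[ K_w=\{x\in V\,|\,w(\al_i)(x)>0\text{ for all }i\in I\}, \]
where $w$ runs through the morphisms with target $a$.

(2) Conversely, suppose that a set of hyperplanes, each meeting an open convex
cone $T$ and locally finite in $T$, cuts $T$ into unimodular cones and contains
all their walls. Then it arises as in (1), and $R$ consists of the primitive
vectors of $M$ defining these hyperplanes.
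\end{theor}

One calls $T$ the \textit{Tits cone} and the $K_w$ the \textit{chambers}. The
$w(\al_i)$ are the \textit{simple roots} of $K_w$, and the elements of the dual
basis of $N$ are its \textit{vertices}. If $\beta_j$ ($j\in I$) are the simple
roots of a chamber with Cartan matrix $(c_{ij})$, then its neighbour across
$\beta_i^\perp$ has the simple roots $\beta_j-c_{ij}\beta_i$. The face on which
exactly the $\beta_j$ with $j\in J$ vanish lies in $T$ if and only if the
$J$-residue is finite. In particular, $R$ is finite if and only if $T=V$. The
root system is \textit{affine} if $T=\{\delta>0\}$ for a linear form
$\delta\ne0$, the \textit{imaginary root}.

Let $Y$ be a subspace which is spanned by some vertices of a chamber and meets
$T$. The faces contained in $Y$ subdivide $Y\cap T$ into cones which are
unimodular for $Y\cap N$. If all their walls meet $T$, then
Thm.~\ref{th:Tits}(2) yields a root system, the \textit{restriction} to $Y$. It
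contains each $\al|_Y$, $\al\in R$, which is primitive and has a zero in
$Y\cap T$.

\section{Residues of rank two}
\label{sec:res}

The existence of a root system turns out to be a local question. We use two
facts about a root system of rank two with $m\le\infty$ positive roots, see
\cite[Lemmas\,4,7]{HY08}. An alternating product of fewer than $m$ reflections
which ends in $\s_j$ maps $\al_i$ to a positive root. If $m<\infty$, then an
alternating product of $m$ reflections maps $\{\al_i,\al_j\}$ to
$\{-\al_i,-\al_j\}$.

\begin{propo}\label{pr:local}
A Cartan scheme $\cC$ admits a root system if and only if the following hold
for all $a\in A$ and $i\ne j$.
\begin{itemize}
\item[(L1)] The $\{i,j\}$-residue of $a$ admits a root system.
\item[(L2)] If this residue has $m<\infty$ positive roots, then
$(\s_i\s_j)^m1_a$ is the identity on $M$.
\end{itemize}
\end{propo}

\begin{proof}
Suppose first that the real roots of $\cC$ satisfy (R1) and that a residue has
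a root system with $m<\infty$ positive roots. Let
$\beta\in\NN_0\al_i+\NN_0\al_j$ be a real root of $\cC$. An alternating product
of $m$ reflections makes $\beta$ negative, so one of the factors changes the
sign. A reflection $\s_k$ alters only one coordinate, and real roots are
primitive. Hence the root at this step is $\al_k$, and $\beta$ is a root of the
residue. Thus $m^a_{i,j}=m$. The necessity of (L2) now follows from the Coxeter
relations \cite[Thm.\,1]{HY08}, and that of (L1) is clear.

Assume (L1) and (L2). The real roots satisfy (R2) and (R3), and by the first
paragraph (R4) will follow from (R1). Let $\ell$ be the length function of the
Weyl groupoid. Determinants show that $\ell(w\s_i)=\ell(w)\pm1$. Since
$w\s_i(\al_i)=-w(\al_i)$, it suffices to prove that $\ell(w\s_i)>\ell(w)$
implies $w(\al_i)\in\NN_0^I$. We use induction on $\ell(w)$.

Let $\ell(w)>0$, and choose $j\ne i$ with $\ell(w\s_j)<\ell(w)$. Write
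$w=w'w''$, where $w''$ is a product of $k$ reflections $\s_i,\s_j$, where
$\ell(w)=\ell(w')+k$, and where $k\ge1$ is maximal. Then $w'\s_i$ and $w'\s_j$
are longer than $w'$, so $w'(\al_i),w'(\al_j)\in\NN_0^I$ by induction. The word
$w''\s_i$ is reduced. Hence it is alternating, and $k+1\le m$ by (L2). Therefore
$w''(\al_i)\in\NN_0\al_i+\NN_0\al_j$, and $w(\al_i)\in\NN_0^I$.
\end{proof}

\begin{remar}\label{re:ranktwo}
For finite $A$, condition (L1) is easy to test. Whether a residue admits a
finite root system is decided by the algorithm of \cite[Sect.\,6]{CH09b}, and
then $m\le6|A|$ by \cite[Prop.\,6.3]{CH09b}.

For infinite root systems let $(c_k)_{k\in\ZZ}$ be the characteristic sequence
$c_1=-c^a_{ij}$, $c_2=-c^{\rho_i(a)}_{ji},\dots$, which has a period
$n\le2|A|$. The real roots are the $\pm\beta_k$, where $\beta_0=-\al_j$,
$\beta_1=\al_i$, and $\beta_{k+1}=c_k\beta_k-\beta_{k-1}$. They form an infinite
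root system if and only if $\det(\beta_k,\beta_l)>0$ for all $k<l$, that is, if
the sequence defines an infinite frieze, see \cite{BPT16}, \cite{CHJ26}. This
holds if all $c_k\ge2$, and it fails if the sequence contains $0$ or two
adjacent entries $1$. Otherwise some $c_k$ equals $1$, and
$\beta_k=\beta_{k-1}+\beta_{k+1}$. Deleting all $\beta_l$ with
$l\equiv k\pmod n$ does not affect the condition. It replaces each corresponding
block $(c,1,c')$ by $(c-1,c'-1)$ and lowers the period by one.
\end{remar}

\section{Weights}
\label{sec:weights}

We now introduce the linear inequalities. In this section $\cC$ is connected
and has an irreducible root system.

\begin{defin}\label{de:weight}
A \textit{weight} is a family $\lambda$ of vectors $\lambda^a\in\RR^I$, $a\in A$,
such that $\lambda^{\rho_i(a)}_j=\lambda^a_j$ whenever $j\ne i$. Its
\textit{defects} are the numbers
\[
 \partial^a_i(\lambda)=\lambda^a_i+\lambda^{\rho_i(a)}_i
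 +\sum_{j\ne i}c^a_{ij}\lambda^a_j .
\]
It is \textit{positive} if there is $U\in\RR$ with $0<\lambda^a_i\le U$ for all
$a\in A$ and $i\in I$.
\end{defin}

For a single object the defects are the coordinates of $C^a\lambda^a$. In
general,
\begin{align}\label{eq:defect}
 \s^a_i(\lambda^a)=\lambda^{\rho_i(a)}-\partial^a_i(\lambda)\al_i .
\end{align}

\begin{propo}\label{pr:dich}
Let $\lambda$ be a positive weight with nonnegative defects. Then either the
root system is finite and some defect is positive, or all defects vanish and
$T=\{\lambda^a>0\}$.
\end{propo}

\begin{proof}
For $w\in\Hom(b,a)$ let $\lambda_w=w(\lambda^b)$. This linear form has values in
$(0,U]$ on the vertices of $K_w$. By Eq.~\eqref{eq:defect},
\[ \lambda_{w\s_i}=\lambda_w-\partial^b_i(\lambda)\,w(\al_i). \]
Following a gallery from $K_w$ to $K_{w'}$ which crosses only separating
hyperplanes, we get $\lambda_w\le\lambda_{w'}$ on $K_{w'}$. Hence
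\begin{align}\label{eq:U}
 \lambda_w(v)\le U\qquad\text{for all $w$ and all vertices $v$.}
\end{align}
The defects vanish if and only if all $\lambda_w$ coincide. This form is then
positive on $T$, so that $T\ne V$. It remains to show that $T\ne V$ implies the
second alternative. We use induction on $r$. For $r=1$ we have $T=V$.

Consider a $J$-residue with $J\ne I$ whose matrices are indecomposable.
Restricting $\lambda$ to it omits nonpositive terms from the defects, and some
of these terms are nonzero because $C^b$ is indecomposable. By induction the
residue is finite. Therefore all proper residues are finite, and all vertices
lie in $T$.

Let $v,v_2,\dots,v_r$ be the vertices of a chamber and $Y_i=\RR v+\RR v_i$.
Since $T\ne V$, we have $0\notin T$. So $Y_i\cap T$ is a convex sector, bounded
by two rays $\RR_{\ge0}\xi_i$ and $\RR_{\ge0}\xi'_i$. It is covered by faces
whose vertices lie in $T$. Hence both rays are limits of rays through distinct
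vertices. These are lattice points, so their norms tend to infinity, and
Eq.~\eqref{eq:U} gives $\lambda_w(\xi_i),\lambda_w(\xi'_i)\le0$ for all $w$.

Some $\lambda_w$ is positive at $v$, so $v$ is not a positive combination of
$\xi_i$ and $\xi'_i$. Thus the two rays are opposite, and every $\lambda_w$
vanishes on the hyperplane $H$ spanned by $\xi_2,\dots,\xi_r$. The forms of two
adjacent chambers are therefore proportional. They have the same nonzero value
at a common vertex, so they are equal. Finally $\overline T$ contains
$H+\RR_{\ge0}v$, and hence $T=\{\lambda^a>0\}$.
\end{proof}

\section{Affine root systems of rank three}
\label{sec:three}

To find a positive weight for a given affine root system, we have to control
its imaginary root. The essential case is rank three. Throughout this section
let $R$ be an irreducible root system of rank three with $T=\{\delta>0\}$.

A vertex $y$ is \textit{inner} if $\delta(y)>0$, and \textit{at infinity} if
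$\delta(y)=0$. For inner $y$ let $\delta_y=\delta/\delta(y)$ and
$R_y=\{\al\in R\,|\,\al(y)=0\}$. This is a finite root system of rank two, and
any two cyclically consecutive roots in it form a basis of the lattice
$\{\al\in M\,|\,\al(y)=0\}$. Two independent roots belong to a common $R_y$ if
and only if $\delta$ is not in their span. For $\gamma\in R_y$, the sum of the
two neighbours of $\gamma$ in $R_y$ is a multiple $c_\gamma(y)\gamma$. If
$\gamma,\beta\in R_y$ are simple roots of a chamber, then $-c_\gamma(y)$ is the
Cartan entry in row $\gamma$ and column $\beta$.

Let $w$ be a vertex at infinity. The roots vanishing at $w$ define a locally
finite family of parallel lines in the plane $\{\delta=1\}$. A chamber with
vertex $w$ is a half-strip between two consecutive ones, and its neighbours
across these lines have the vertex $w$ as well. Hence these chambers form a
sequence indexed by $\ZZ$, and their images subdivide the half-plane
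$\{\delta>0\}$ of $V/\RR w$ into unimodular cones.

The first lemma is essentially \cite[Lemma\,3.4]{CH12}.

\begin{lemma}\label{le:string}
Let $\varphi,\gamma$ be part of a basis of $M$, where $\varphi\in R$ and
$\delta\notin\RR\varphi+\RR\gamma$.

(1) If $\varphi+k\gamma\in R$ with $k\ge2$, then $\gamma\in R$ and
$\varphi+j\gamma\in R$ for $0\le j\le k$. Moreover, $c_\gamma(y)\ge k$ for the
inner vertex $y$ at which these roots vanish.

(2) If $\gamma\in R$ and $\varphi\pm\gamma\notin R$, then
$R_y=\{\pm\varphi,\pm\gamma\}$ for an inner vertex $y$.
\end{lemma}

\begin{proof}
Every lattice point in the cone of two independent roots of $R_y$ is an
$\NN_0$-combination of two consecutive roots in this cone. So a nonzero point is
a root if it is not a sum of two nonzero lattice points of the cone. This
applies to $\varphi+j\gamma$ in the cone of $\varphi$ and $\varphi+k\gamma$, and
to $\gamma$ in the cone of $-\varphi$ and $\varphi+k\gamma$. If
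$\gamma,\beta\in R_y$ are simple roots of a chamber, then the signs on the two
chambers adjacent along $\gamma^\perp$ show that $\beta+j\gamma\in R$ requires
$0\le j\le c_\gamma(y)$. Since $\pm\varphi\in\beta+\ZZ\gamma$, we get (1). In (2),
the only decomposition of $\varphi\pm\gamma$ in the cone of $\varphi$ and
$\pm\gamma$ is the obvious one, so these two roots are consecutive.
\end{proof}

In particular, for simple roots $\gamma,\beta\in R_y$ the roots in
$\beta+\ZZ\gamma$ are exactly the $\beta+j\gamma$ with $0\le j\le c_\gamma(y)$.
We call them a \textit{string}.

Let $K_1,\dots,K_{2m}$ be the chambers around an inner vertex $y$, in cyclic
order. Let $\varphi_i$ be the simple root of $K_i$ with $\varphi_i(y)=1$. Let
$\gamma_i$ be the simple root of $K_i$ which vanishes on the wall shared with
$K_{i+1}$, and let $w_i$ be the second vertex of this wall. Then
$\gamma_1,\dots,\gamma_{2m}$ are the elements of $R_y$ in cyclic order, and
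\[ \varphi_{i+1}=\varphi_i+d_i\gamma_i, \]
where $-d_i\le0$ is a Cartan entry. If $w_i$ is inner, then
$d_i=c_{\gamma_i}(w_i)$. So the $\varphi_i$ run around a convex polygon $P_y$,
compare \cite[Sect.\,4]{Cun21}. It consists of the linear forms $\varphi$ with
$\varphi(y)=1$ and $\varphi(w_i)\ge0$ for all $i$. Thus it contains $\delta_y$
and all roots with value $1$ at $y$.

\begin{lemma}\label{le:polygon}
(1) No two consecutive $d_i$ are zero.

(2) Every lattice point on the boundary of $P_y$ lies in $R\cup\RR\delta$.

(3) Let $\gamma\in R_y$, let $v,v'$ be the vertices adjacent to $y$ on
$\gamma^\perp$, and write $v+v'=hy$. Then $\varphi(v)$ ranges over $[0,h]$ for
$\varphi\in P_y$, and $h\ge\lfloor(c_\gamma(y)+1)/2\rfloor$.
\end{lemma}

\begin{proof}
(1) Otherwise some Cartan matrix is decomposable.

(2) Let $\varphi=\varphi_i+k\gamma_i\notin\RR\delta$ with $0<k<d_i$. If $w_i$ is
inner, use Lemma~\ref{le:string}. Otherwise consider the subdivided half-plane
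in $V/\RR w_i$, and let $z$ be the primitive vector in it with $\varphi(z)=0$.
Then $\gamma_i(z)=\pm1$, since $\varphi(y)=1$. As $\varphi\ge0$ on $K_i$ and
$K_{i+1}$, the vector $z$ is not interior to one of the two cones containing
$y$. On the two generators of any other cone, $\gamma_i$ has nonzero integer
values of equal sign, so $z$ is not interior to such a cone either. Hence $z$
spans a ray of the subdivision, and $\varphi\in R$.

(3) The first claim follows from $\varphi(v)+\varphi(v')=h$. Therefore $h$ is the
sum of the $d_i\gamma_i(v)$ with $\gamma_i(v)>0$. There are at least
$c_\gamma(y)+1$ such $\gamma_i$, they are consecutive, and (1) applies.
\end{proof}

The next lemma is our main tool for producing roots.

\begin{lemma}\label{le:rect}
Let $\varphi,\al,\beta$ be a basis of $M$ such that $\al,\beta\in R$,
$\al\pm\beta\notin R$, and $\delta\notin\RR\al+\RR\beta$. Then
\[ \{(s,t)\in\ZZ^2\,|\,\varphi+s\al+t\beta\in R\cup\RR\delta\} \]
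is a product of two intervals of integers, each with at least two elements.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:string}(2), $R_g=\{\pm\al,\pm\beta\}$ for an inner vertex $g$. We
may assume that $\varphi(g)=1$. The polygon $P_g$ is a rectangle, say
$[0,k]\times[0,l]$ in the coordinates $(s,t)$, and $k,l\ge1$ since the Cartan
matrices are indecomposable. We have to show that all its lattice points are in
$R\cup\RR\delta$. If $k=1$ or $l=1$, this is Lemma~\ref{le:polygon}(2).

Let $k,l\ge2$. The two boundary points at distance two from a corner differ by
$\pm2(\al\pm\beta)$. By Lemma~\ref{le:string}(1), the line through them contains
$\delta_g$. Two opposite corners give the lines $s+t=2$ and $s+t=k+l-2$, so
$k=l=2$. The other corners give the line $s=t$. Hence the only interior lattice
point is $\delta_g$.
\end{proof}

Let $y,v$ be adjacent inner vertices on $\gamma^\perp$, where $\gamma\in R$, and
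put $c=c_\gamma(y)$, $d=c_\gamma(v)$. One of the two chambers at this edge has
vertices $y,v,x$ and dual simple roots $\eta,\zeta,\gamma$. The other has
vertices $y$, $v$, $x'=dy+cv-x$ and simple roots $\eta+d\gamma$, $\zeta+c\gamma$,
$-\gamma$. Put $\varepsilon=1$ if the Cartan entries between $\eta$ and $\zeta$
vanish, and $\varepsilon=0$ otherwise. Define $\varepsilon'$ in the same way for
the second chamber. Let $\psi_n=\eta+2\zeta+n\gamma$.

\begin{lemma}\label{le:rows}
Assume that $\delta(v)>\delta(y)$.

(1) The roots in $\eta+\zeta+\ZZ\gamma$ are the $\eta+\zeta+s\gamma$ with
$\varepsilon\le s\le c+d-\varepsilon'$. Thus $z=v-y$ is an inner vertex with
$c_\gamma(z)=c+d-\varepsilon-\varepsilon'$.

(2) If $c\ge7$, $d\le2$, and $\delta(v)\ne2\delta(y)$, then one of $\pm(v-2y)$ is an
inner vertex $u$ with $c_\gamma(u)\ge2c-6$.

(3) If $c\ge7$, $d\le2$, and $\delta(v)=2\delta(y)$, then $\psi_n\in P_y$ for some
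$n\le d+2$.
\end{lemma}

\begin{proof}
(1) The span of $\eta+\zeta$ and $\gamma$ does not contain $\delta$, and $s<0$ is
excluded by (R1). If $\varepsilon=0$, then $\eta+\zeta$ is on the boundary of $P_y$
and hence a root. If $\varepsilon=1$, then $R_x=\{\pm\eta,\pm\zeta\}$, and
Lemma~\ref{le:rect} applies to $\gamma,\eta,\zeta$. The rectangle contains
$\gamma$, but neither $\gamma-\eta$ nor $\gamma-\zeta$. Hence
$\eta+\zeta+\gamma\in R$. The second chamber gives the other end of the range,
and Lemma~\ref{le:string} fills it.

(2) and (3). Let $(s,t)$ be one of $(3,0)$, $(1,2)$, $(d+1,0)$, and put
\[ \al=\eta+\zeta+s\gamma,\qquad\beta=\zeta+t\gamma . \]
Then $\al$, $\al+\gamma$, $\beta$, $\beta+\gamma$ are roots. The difference
$\al-\beta=\eta+(s-t)\gamma$ is not a root, because $s-t\notin[0,d]$. Further,
$\al+\beta=\psi_{s+t}$ and
\[
 \delta=\delta(y)\al+\delta(z)\beta+\big(\delta(x)-s\delta(y)-t\delta(z)\big)\gamma .
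\]
Call $(s,t)$ \textit{exceptional} if the last coefficient is zero. If $(s,t)$ is
not exceptional and $\al+\beta\notin R$, then Lemma~\ref{le:rect} applies to
$\gamma,\al,\beta$ and gives $\gamma+\al+\beta\in R\cup\RR\delta$. So for
non-exceptional $(s,t)$ one of $\psi_{s+t}$, $\psi_{s+t+1}$ lies in
$R\cup\RR\delta$.

In (3) we have $\delta(z)=\delta(y)$. If $(d+1,0)$ is exceptional, then
$\psi_{d+1}=\delta_y$. In either case the claim follows.

In (2), $\delta$ is not in the span of $\psi_0$ and $\gamma$, and $(3,0)$, $(1,2)$
are not both exceptional. Hence $\psi_n\in R$ for some $n\le4$. The second
chamber gives $\psi_{2c+d-n'}\in R$ for some $n'\le4$. Since
\[ \delta(x)+\delta(x')=d\delta(y)+c\delta(v)>2(d+1)\delta(y), \]
the pair $(d+1,0)$ is not exceptional for both chambers. So we may assume that
$n\le d+2$ or $n'\le d+2$. Then $(2c+d-n')-n\ge2c-6$. All $\psi_n$ vanish at
$v-2y$, and Lemma~\ref{le:string}(1) gives (2).
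\end{proof}

\begin{propo}\label{pr:crude}
All vertices are inner, and $c_\gamma(y)\le12$ for all vertices $y$ and all
$\gamma\in R_y$.
\end{propo}

\begin{proof}
Suppose that $y$ is inner and $c=c_\gamma(y)\ge13$. By
Lemma~\ref{le:polygon}(3), $h\ge7$, so a neighbour $v$ of $y$ on $\gamma^\perp$
satisfies $\delta(v)>3\delta(y)$. Put $y_1=v-y$ if $c_\gamma(v)\ge3$, and
$y_1=v-2y$ otherwise. By Lemma~\ref{le:rows}, $y_1$ is an inner vertex with
$c_\gamma(y_1)>c$. Moreover $y_1=y+y^*$, where $y^*\in T$ and $y,y^*$ is a basis
of $N\cap\gamma^\perp$.

The vectors of $T$ which form a basis of $N\cap\gamma^\perp$ together with $y_1$
are the $y+ky_1$ and $y^*+ky_1$ with $k\ge0$. They lie in the cone of $y$ and
$y^*$. Repeating the construction, we obtain nested cones and distinct vertices
$y_1,y_2,\dots$ in the cone of $y$ and $y^*$. This contradicts local finiteness.

Suppose now that $w$ is a vertex at infinity. Define $K_i$, $\varphi_i$,
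$\gamma_i$, $d_i$ for $i\in\ZZ$ from the chambers at $w$, as for an inner vertex.
Again no two consecutive $d_i$ are zero. For $j\ge i+2$ the difference
$\varphi_j-\varphi_i=\sum_{i\le k<j}d_k\gamma_k$ is positive on $K_i$ and negative
on $K_j$, so it is not in $\RR\delta$. Since $\delta(w)=0$, the span of
$\varphi_i$ and $\varphi_j$ does not contain $\delta$. Two of the roots
$\varphi_0,\varphi_2,\varphi_4,\dots$ are congruent modulo $13M$.
Lemma~\ref{le:string}(1) then contradicts the first part.
\end{proof}

\begin{theor}\label{th:six}
We have $c_\gamma(y)\le6$ for all vertices $y$ and all $\gamma\in R_y$.
\end{theor}

\begin{proof}
By Prop.~\ref{pr:crude} these numbers have a maximum $c=c_\gamma(y)$. Assume
that $c\ge7$. Let $v,v',h$ be as in Lemma~\ref{le:polygon}(3), where
$\delta(v)\ge\delta(v')$, and use the notation of Lemma~\ref{le:rows}. We have
$h\ge4$, so $\delta(v)\ge2\delta(y)$. By maximality, Lemma~\ref{le:rows}(1) gives
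$d\le\varepsilon+\varepsilon'\le2$, and then Lemma~\ref{le:rows}(2) gives
$\delta(v)=2\delta(y)$. Hence
\[ h=4,\qquad c\in\{7,8\},\qquad\delta(v)=\delta(v')=2\delta(y). \]
In particular, Lemma~\ref{le:rows} also applies to $v'$, and
$d'=c_\gamma(v')\le2$.

\smallskip
\textit{Step 1. The polygon $P_y$.}
Write $(k,t)$ for $\eta+k\gamma+t\zeta$. The bottom edge of $P_y$ joins $(0,0)$
and $(d,0)$. The top edge has $t=4$ and length $d'$. The two sides consist of
steps $k\gamma+t\zeta\in R_y$ with $t>0$, and we call $k/t$ the slope of such a
root. All slopes of roots lie in $[0,c]$, and all integers in this interval
occur.

By Lemma~\ref{le:polygon}(1), each side has a step with slope in each of the
intervals $[0,1]$, $[2,3]$, $[4,5]$, $[6,7]$. As $h=4$, it consists of exactly
four steps, all with $t=1$. Let $e_1<\dots<e_4$ be the slopes on the left side and
$f_1<\dots<f_4$ those on the right side. Then $d+\sum f_i=d'+\sum e_i$. We have
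$\varepsilon=1$ if and only if $e_1>0$, and $\varepsilon'=1$ if and only if $f_4<c$.
Lemma~\ref{le:rows}(3) for the two chambers at $v$ gives
\begin{align}\label{eq:corner}
 e_1+e_2\le d+2,\qquad(c-f_4)+(c-f_3)\le d+2 .
\end{align}
The same holds with $d'$ in place of $d$ and with $e$, $f$ interchanged. A root
with non-integral slope is not a step. By Lemma~\ref{le:polygon}(1), its two
neighbours in $R_y$ are steps on both sides.

If $c=8$, then the intervals $[1,2],\dots,[7,8]$ can be used as well. So
$e=f=(1,3,5,7)$, Eq.~\eqref{eq:corner} gives $d=d'=2$, and all slopes of roots
are integral.

Let $c=7$. Lemma~\ref{le:polygon}(1) gives $e_{i+1}-e_i\le2$. So there is
$n\in\{0,\dots,4\}$ such that $e_i=2i-1$ for $i\le n$ and $e_i=2i-2$ for $i>n$.
Define $n'$ in the same way for $f$. Then $d'-d=n'-n$. If $d\le1$, then
Eq.~\eqref{eq:corner} gives $n\le1$ and $n'\ge3$. Since $d'\le2$, this forces
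$d=0$ and $n=1$, and $e_1+e_2=3$ contradicts Eq.~\eqref{eq:corner}. Thus $d=2$,
and $d'=2$ by symmetry. It follows that $n=n'$, and $\varepsilon=\varepsilon'=1$
gives $1\le n\le3$.

The top edge joins $(12+n,4)$ and $(14+n,4)$. So at least two lattice points of
the bottom edge are carried to the top edge by adding $2(7\gamma+2\zeta)$. One of
the two parallel lines obtained in this way misses $\delta_y$, and hence
$7\gamma+2\zeta\in R_y$ by Lemma~\ref{le:string}(1). Therefore $3$ and $4$ are
slopes of steps, and $e=f=(1,3,4,6)$. No other root has a non-integral slope.

\smallskip
\textit{Step 2. The roots along $\gamma^\perp$.}
In both cases $d=d'=2$. By Lemma~\ref{le:rows}(1), the value $c$ is attained again
at $z=v-y$ and at $v'-y=2y-z$. So Step~1 applies to these vertices. The
neighbour of $z$ on the side of $y$ lies in $y+\ZZ z$ and has the value
$2\delta(z)$ under $\delta$, so it is $v$. By induction, Step~1 applies to all
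vertices $y_j=y+j(z-y)$, $j\in\ZZ$.

Let $\xi_j$ be the midpoint of the string of roots with value $0$ at $y_j$ and
$1$ at $y_{j+1}$. This string is
\[ \xi_j+S\gamma,\qquad S=\{-c/2,\,-c/2+1,\dots,c/2\}. \]
By Step~1, no root other than possibly $2\xi_j$ has value $0$ at $y_j$ and $2$ at
$y_{j+1}$.

The section of $P_y$ at $t\in\{0,\dots,4\}$ has the midpoint $\eta+\gamma+t\xi_0$.
By Lemma~\ref{le:rows}(1), the lattice points of the sections at $t=1$ and $t=3$
are the strings $-\xi_1+S\gamma$ and $\xi_{-1}+S\gamma$. Hence
$\xi_{-1}+\xi_1=2\xi_0$, and the same relation holds at every $y_j$. Thus
\[ \xi_j=\xi_0-j\theta,\qquad\text{where }\theta=\eta+\gamma+2\xi_0\in M . \]
The bottom edge shows that $2\xi_0-\theta\pm\gamma\in R$.

Put $q=10-c$. Each of the lattice points $\theta\pm q\gamma$ is the midpoint of two
roots at $t=1$ and $t=3$. Since $\delta_y$ lies at $t=2$,
Lemma~\ref{le:string}(1) shows that each of them is a root or equal to
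$\delta_y$. Everything just stated about the roots is symmetric under
$\gamma\mapsto-\gamma$, so we may assume that $q\gamma-\theta\in R$.

\smallskip
\textit{Step 3. The contradiction.}
Consider the roots
\[
 \varphi=\xi_0+(1-q/2)\gamma,\qquad\al=2\xi_0-\theta+\gamma,\qquad
 \beta=q\gamma-\theta .
\]
They form a basis of $M$, because $\varphi,\gamma,\theta$ is a basis and
$\al-\beta=2\varphi-\gamma$. The form $\delta$ lies in $\RR\theta+\RR\gamma$ and is
not a multiple of $\beta$, so it is not in $\RR\al+\RR\beta$. By Step~2,
\[ \al-\beta=2\xi_0+(1-q)\gamma\quad\text{and}\quad\al+\beta=2\xi_1+(1+q)\gamma \]
are not roots. So Lemma~\ref{le:rect} applies. Let $k=c-6$. For both values of
$c$, the vectors
\[
 \varphi-k\beta=\xi_{-k}-(c/2)\gamma\quad\text{and}\quad
 \varphi-\al=-\xi_1-(q/2)\gamma
\]
are roots. Hence
\[ \varphi-\al-k\beta=-\xi_{k+1}-(c/2+1)\gamma \]
lies in $R\cup\RR\delta$. But it vanishes at the inner vertex $y_{k+1}$, so it is
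not in $\RR\delta$, and $c/2+1\notin S$, so it is not a root.
\end{proof}

\section{Bounds}
\label{sec:bounds}

We pass to arbitrary rank by means of restrictions. In the affine case, two
roots are called \textit{parallel} if their hyperplanes are parallel in
$E=\{\delta=1\}$.

\begin{theor}\label{th:bounds}
Let $\cC$ be a connected Cartan scheme of rank $r\ge3$ with an irreducible affine
root system $R$. There is a number $B$, depending only on $r$, such that the
following hold.

(1) All proper residues of $\cC$ are finite.

(2) All entries of the Cartan matrices of $\cC$ are at least $-6$.

(3) The imaginary root $\delta$ can be chosen to be a primitive vector of $M$.
Its coordinates with respect to the simple roots of any chamber then lie in
$\{1,\dots,B\}$.

(4) The set $R$ is contained in at most $B$ cosets of $\ZZ\delta$.
\end{theor}

\begin{proof}
(1) Suppose that some vertex is not in $T$. Choose a chamber, with vertices
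$v_l$ and simple roots $\beta_l$, for which $J=\{l\,|\,\delta(v_l)>0\}$ has
minimal size. Then $J\ne I$, and $|J|\ge2$ because all walls meet $T$. Choose
$j\in J$ and $k\notin J$ with $c_{jk}\ne0$, choose $i\in J\setminus\{j\}$, and let
$Y$ be the span of $v_i,v_j,v_k$. Let $F$ be the span of the $v_l$ with
$l\notin J$.

By minimality, all chambers of the $J$-residue project to bounded simplices in
$E/F$. These simplices are chambers of the locally finite arrangement of root
hyperplanes containing $F$, and they are closed under crossing walls. So they
fill $E/F$. Hence every ray in $E$ whose direction is not in $F$ crosses
infinitely many hyperplanes containing $F$.

Since $Y\cap F=\RR v_k$, a chamber in $Y$ can have no vertex at infinity other
than $v_k$ or $-v_k$. So all its walls meet $T$, and the restriction to $Y$ is an
affine root system of rank three. Infinitely many of its hyperplanes contain
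$v_k$, whereas those of $\beta_k$ and $\beta_k-c_{jk}\beta_j$ do not. In a
reducible root system of rank three all hyperplanes but one contain a common
vertex. Thus the restriction is irreducible, and this contradicts
Prop.~\ref{pr:crude}.

(2) Let $v_i,v_j,v_k$ be three vertices of any chamber. By (1), the restriction
to their span is affine and has no vertex at infinity. It is irreducible, since
otherwise it would have an infinite residue of rank two. The roots of the
$\{i,j\}$-residue restrict to distinct roots vanishing at $v_k$. Among them are
$\beta_i$, $\beta_j$, and $\beta_j-c_{ij}\beta_i$. Hence $-c_{ij}\le6$ by
Lemma~\ref{le:string}(1) and Thm.~\ref{th:six}.

(3) In rank three, no three corners of $P_y$ are congruent modulo $7M$. Indeed,
the line through two of them would miss $\delta_y$, and
Lemma~\ref{le:string}(1) would contradict Thm.~\ref{th:six}. So $P_y$ has at most
$2\cdot7^2=98$ corners, and $R_y$ has at most $98$ positive roots by
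Lemma~\ref{le:polygon}(1). By restriction as in (2), the same bound holds for all
residues of rank two of $\cC$.

Two non-parallel roots belong to such a residue. By (2), the index of the lattice
which they generate in its saturation is therefore bounded by an absolute
constant. Let $p$ be a prime larger than this constant. Then non-parallel roots
are independent modulo $p$, and there are at most $D=(p^r-1)/(p-1)$ parallel
classes.

Fix a chamber $K$. A ray in $E$ with a given direction and a generic initial
point in $K$ crosses walls one at a time. It crosses infinitely many, because the
chambers are bounded in $E$. Among the first $D+1$ of them, two are given by
parallel roots $\al,\al'$. Since $\dim E\ge2$, we may repeat this with a ray
parallel to $\al^\perp$. We obtain parallel roots $\beta,\beta'$ in another class.
Then
\[ \RR\delta=(\RR\al+\RR\al')\cap(\RR\beta+\RR\beta'). \]
By (2), the coordinates of these four roots with respect to the simple roots of
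$K$ have absolute value at most $7^{D+1}$. Hence $\delta$ is proportional to a
primitive vector whose coordinates are bounded in terms of $r$. They are positive
by (1).

(4) Let $\al\in R$, and write $\al=q\mu+k\delta$, where $q\ge1$ and $\mu\in M$ is
primitive modulo $\ZZ\delta$. Then $\gcd(q,k)=1$, so $q$ divides $\delta(v)$ for
every vertex $v$ on $\al^\perp$. Thus $q$ is bounded by (3), and there are at most
$2D$ possibilities for $\mu$ modulo $\ZZ\delta$.
\end{proof}

\begin{propo}\label{pr:sharp}
There is a connected Cartan scheme of rank three with finitely many objects
which has an irreducible affine root system and the Cartan entry $-6$.
\end{propo}

\begin{proof}
Take the affine root system $E_8^{(1)}$ with simple roots $\al_0,\dots,\al_8$,
numbered as in \cite{Bou68}, and dual vertices $v_0,\dots,v_8$. Restrict it to the
span of $v_0,v_4,v_8$. The result is irreducible and affine. In the highest root
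$\theta$ of $E_8$, the coefficients of $\al_4$ and $\al_8$ are $6$ and $2$. So the
roots $\al_8$ and $\theta-\al_8$ restrict to $\bar\al_8$ and
$\bar\al_8+6\bar\al_4$, and both vanish at $v_0$. By Lemma~\ref{le:string}(1) and
Thm.~\ref{th:six}, the entry $-6$ occurs. The restricted arrangement is invariant
under a lattice of translations of its affine plane. A sublattice of finite
index preserves the types of the walls, and the orbits of the chambers under it
are the objects of a Cartan scheme as required.
\end{proof}

\begin{remar}
This arrangement is one of the restrictions studied by Iyama and Wemyss
\cite{IW}. Its residue at $v_0$ has the characteristic sequence
$(6,1,2,2,2,2,2,1)$. Cuntz and M\"uhlherr conjectured that the finite residues of
rank two in affine Weyl groupoids of rank three are given by nine sequences, see
the introduction and the end of \cite{Cun14}. None of these has an entry $6$, so
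the list has to be enlarged.
\end{remar}

\begin{examp}\label{ex:many}
Thm.~\ref{th:bounds} cannot be strengthened to periodicity. Let $n=r-1\ge2$, and
start from the roots $\pm x_i\pm x_j+k\delta$ and $\pm2x_i+k\delta$ of
$C_n^{(1)}$. For an arbitrary set $S\subset\ZZ$, delete the roots
$\pm(2x_1+k\delta)$ with $k\in S$. Each chamber loses at most one wall. The row of
the Cartan matrix belonging to this wall has a single nonzero entry off the
diagonal, equal to $-1$. So the two chambers along it merge to a unimodular cone.
By Thm.~\ref{th:Tits}(2) we obtain uncountably many irreducible affine root
systems of rank $r$.
\end{examp}

\section{Connected root systems of arbitrary rank}
\label{sec:main}

We can now prove the criterion announced in the introduction.

\begin{theor}\label{th:main}
Let $\cC$ be a connected Cartan scheme of rank $r$ with indecomposable Cartan
matrices.

(1) It admits a root system if and only if it satisfies (L1) and (L2).

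(2) It admits a finite root system if and only if it satisfies (L1) and (L2) and
has a positive weight whose defects are nonnegative and not all zero. In this
case there is a positive integral weight with all defects equal to $2$.

(3) Assume that $r\ge3$ or that $A$ is finite. Then $\cC$ admits an affine root
system if and only if it satisfies (L1) and (L2) and has a positive weight with
all defects equal to $0$. This weight is unique up to a scalar, and it can be
chosen integral.
\end{theor}

\begin{proof}
Part (1) is Prop.~\ref{pr:local}. The sufficiency in (2) and (3), and the
uniqueness in (3), follow from Prop.~\ref{pr:dich}.

If the root system is finite, let $\lambda^a$ be the sum of the positive roots at
$a$. Since $\s^a_i$ maps $R^a_+\setminus\{\al_i\}$ onto
$R^{\rho_i(a)}_+\setminus\{\al_i\}$, Eq.~\eqref{eq:defect} shows that $\lambda$ is
a weight with all defects equal to $2$. It is positive because $A$ is finite.

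Assume that the root system is affine. Then $r\ge2$. We claim that $\delta$ can be
chosen primitive in $M$. For $r\ge3$ this is Thm.~\ref{th:bounds}(3). If $r=2$ and
$A$ is finite, then the chambers form a sequence indexed by $\ZZ$, on which
$\End(a)$ has finitely many orbits. So some $g\in\End(a)$ acts as a nontrivial
shift. It has determinant $1$, preserves both boundary rays of $T$, and fixes no
ray in $T$. Hence $g$ is unipotent, and its fixed line $\delta^\perp$ is rational.

The group $\End(a)$ preserves $T$ and $M$, and hence it fixes $\delta$. Therefore
$\lambda^b=w^{-1}(\delta)$ does not depend on the choice of $w\in\Hom(b,a)$. By
Eq.~\eqref{eq:defect}, $\lambda$ is an integral weight with vanishing defects. For
$r\ge3$ it is positive by Thm.~\ref{th:bounds}(3). For $r=2$ it is positive because
all vertices lie in $T$ and $A$ is finite.
\end{proof}

\begin{corol}
For a connected Cartan scheme with finitely many objects and indecomposable
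Cartan matrices, one can decide in polynomial time whether it admits a root
system, and whether this root system is finite, affine, or neither.
\end{corol}

\begin{proof}
By Rem.~\ref{re:ranktwo}, (L1) and (L2) require $O(|A|)$ contractions and matrix
multiplications for each residue of rank two. It remains to test two linear
systems for solvability, namely $\lambda^a_i\ge1$ with all defects equal to $2$,
and $\lambda^a_i\ge1$ with all defects equal to $0$.
\end{proof}

\begin{examp}
Let $I=\{1,2,3\}$ and $A=\{a_1,a_2,a_3\}$. Let $\rho_1=(a_2\,a_3)$,
$\rho_2=(a_1\,a_2)$, $\rho_3=\id$, and let $C^{a_1}$, $C^{a_2}$, $C^{a_3}$ be
\[
 \begin{pmatrix}2&-1&0\\-1&2&-2\\0&-1&2\end{pmatrix},\qquad
 \begin{pmatrix}2&-1&-2\\-1&2&-2\\-1&-1&2\end{pmatrix},\qquad
 \begin{pmatrix}2&-1&-2\\-1&2&0\\-1&0&2\end{pmatrix}.
\]
The first and the third matrix are of finite type, and the second is indefinite.
The residues of rank two have root systems of types $A_1\times A_1$, $A_2$, and
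$B_2$, so (L1) holds. The vectors $(1,2,1)$, $(1,1,1)$, $(2,1,1)$ form a positive
weight $\lambda$ with vanishing defects. Each product in (L2) fixes $\al_i$,
$\al_j$, and $\lambda^a$, and hence it is the identity. By Thm.~\ref{th:main}(3),
this Cartan scheme has an affine root system, although none of its matrices is of
affine type.
\end{examp}

\end{document}
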